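# A Short Proof That min-LCR Is Optimal for Speed Scaling With Hidden Deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unit jobs with known values and hidden deadlines arrive over time, and a server pays $g(k)$ to process $k$ of them in one slot. Reddy and Vaze showed that their min-LCR algorithm has the best competitive ratio among deterministic online algorithms, for every convex $g$. We give a simpler proof, which reduces the problem to one inequality in one real variable. A single batch of identical jobs shows that the inequality is necessary, and a threshold choice in each slot shows that it is sufficient. The inequality also determines the optimal ratio, which the original argument leaves implicit. For $g(k)=k^\alpha$ it gives, in a few lines, the known lower bounds and an upper bound of $(3+\sqrt5)/2$ for all $\alpha\ge2$.

**Keywords:** online algorithms, speed scaling, unknown deadlines, convex conjugate.

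## 1 Introduction

A server with a convex energy cost saves energy by spreading its work over time. When jobs have deadlines, this saving must be weighed against the value of the jobs that expire while waiting. Reddy and Vaze [8] studied the trade-off in slotted time, for an online algorithm that sees the values of the jobs but not their deadlines.

Their algorithm, min-LCR, prepares in each slot for the worst outcome: the jobs it processes could have waited, and the jobs it leaves are about to expire. It processes the number of jobs that minimizes the resulting *local competitive ratio* (LCR). The main theorem of [8] states that no deterministic online algorithm has a better competitive ratio.

The proof in [8] presents an arbitrary backlog of min-LCR to an optimal online algorithm as a new input. Every possible response must then be compared with the choices open to min-LCR. We avoid this comparison. To aim for ratio $r$, discount all values, net of $g(1)$, by the factor $1-1/r$ and choose greedily. Whether this choice is good enough can be checked from a single number, the largest value left behind. It is therefore enough to understand inputs in which all jobs have the same value.

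### 1.1 Contributions

- We prove that min-LCR is optimal for every convex cost (Theorem 1), using two short lemmas and no outside results. The proof needs neither the subadditivity of the offline optimum nor the replay of a backlog. Since the adversary's jobs are identical, it never matters which of them an opposing algorithm selects.
- The same two lemmas give a formula for the optimal competitive ratio.
- For $g(k)=k^\alpha$, the formula replaces the case analysis that [8] uses to bound the optimal ratio. With $\phi=(1+\sqrt5)/2$, we obtain the upper bound $\phi+1$ for all $\alpha\ge2$. In [8] this bound is given for $\alpha=2$ and $\alpha\ge2.5$, and the bound in between is $3$. We do not revisit the two auxiliary algorithms analyzed there.

### 1.2 Related Work

Speed scaling with deadlines goes back to Yao, Demers and Shenker [9]. As reported in [8], the slotted model with known deadlines is due to Coté et al. [3]. The hidden-deadline model, the algorithm and its optimality are due to Reddy and Vaze [8], and our comparisons refer to the arXiv version of their paper. They also use batches of identical jobs, with the deadlines used below, for their lower bounds when $g(k)=k^\alpha$. The new step here is the discounting argument, which shows that such batches are the worst case for every convex $g$.

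Our summation over slots is the standard charging argument for greedy packet scheduling, due to Hajek [5] and Kesselman et al. [7]. The upper bound of [8] performs the same accounting through subadditivity. Bienkowski et al. [1] apply this charging to items with unknown expiry times, collected one per step, and obtain a matching lower bound from two identical items.

Convex conjugates are a familiar tool in online problems with convex costs; see Devanur and Huang [4]. Blum et al. [2] price items above their marginal production cost, which is akin to our discounting. For that production model, Huang and Kim [6] characterize the optimal ratio by a condition on the conjugate of the cost.

## 2 Problem Definition

An input $\sigma$ is a finite set of jobs, each with a value, an arrival slot and a deadline. A job is *available* from its arrival slot through its deadline, and it can be processed once during that time. Processing $k$ jobs in a slot costs $g(k)$, where $g$ is nonnegative and convex and $g(0)=0$. The marginal costs $c_k=g(k)-g(k-1)$ are thus nondecreasing.

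Write $v(S)$ for the total value of a set $S$ of jobs. Processing $S$ in one slot earns the profit
$$p(S)=v(S)-g(|S|).$$
Let $C_{\mathsf{ALG}}(\sigma)$ be the total profit of an algorithm $\mathsf{ALG}$, and let $C_{\mathsf{OFF}}(\sigma)$ be the total profit of an optimal offline schedule $\mathsf{OFF}$.

Online algorithms are deterministic. In each slot they see the available jobs and their values, but not their deadlines. An algorithm is *$r$-competitive* if $C_{\mathsf{OFF}}(\sigma)\le r\,C_{\mathsf{ALG}}(\sigma)$ for every $\sigma$. Its competitive ratio is the infimum of such $r\ge1$, and $r^\star$ is the infimum of the competitive ratios of all online algorithms. Throughout, $\inf\emptyset=\infty$.

## 3 min-LCR Algorithm

> **Algorithm min-LCR [8].** In each slot:
>
> 1. List the available unprocessed jobs by value, $v_1\ge\dots\ge v_n$. Let $m$ be the number of indices $j$ with $v_j>c_j$. These are the indices $1,\dots,m$.
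> 2. For $0\le i\le m$, put
> $$P_i=\sum_{j\le i}(v_j-c_j),\qquad M_i=\sum_{j\le i}(v_j-g(1)),\qquad G_i=\max_{S\subseteq\{i+1,\dots,n\}}p(S).$$
> 3. If $m=0$, set $i^\star=0$. Otherwise choose any $i^\star\in\{1,\dots,m\}$ that minimizes $\mathsf{LCR}_i=(M_i+G_i)/P_i$.
> 4. Process the first $i^\star$ jobs.

Here $P_i$ is the profit from processing the first $i$ jobs now, and it is positive for $1\le i\le m$. The quantity $M_i$ is their profit when processed one per slot. The quantity $G_i$, called $C_{\mathsf{Greedy}}$ in [8], is the best one-slot profit from the remaining jobs.

Subtract $g(1)$ from every value and $kg(1)$ from $g(k)$. This changes no profit and none of $m,P_i,M_i,G_i$, although some values may become negative. **From now on we assume $g(1)=0$.** Then $0=c_1\le c_2\le\cdots$, so $g$ is nondecreasing, and $M_i=v_1+\dots+v_i$.

**Definition.** The best one-slot profit from an unlimited supply of jobs of value $x$ is the convex conjugate
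$$F(x)=\sup_{k\in\{0,1,2,\dots\}}\bigl(kx-g(k)\bigr)=\sum_{j\ge1}\max(x-c_j,0)\in[0,\infty].$$
Call a number $r>1$ *feasible* if
$$F(x)\le r\,F(\theta x)\quad\text{for all real }x,\qquad\text{where }\theta=1-\frac1r. \tag{1}$$
Both sides of (1) vanish for $x\le0$.

**Theorem 1.** *For every convex cost $g$, min-LCR has competitive ratio $r^\star$, so it is an optimal online algorithm. Moreover, $r^\star=\inf\{r>1: r\text{ is feasible}\}$.*

Lemma 2 shows that the ratio of min-LCR is at most this infimum. Lemma 3 shows that the infimum is at most $r^\star$. Since $r^\star$ is by definition at most the ratio of min-LCR, the three quantities are equal, which proves the theorem.

**Lemma 2.** *If $r$ is feasible, then min-LCR is $r$-competitive.*

*Proof.* Fix a slot, and let $1,\dots,i$ be the indices $j$ with $\theta v_j>c_j$. Since $0<\theta<1$ and $c_j\ge c_1=0$, we have $i\le m$, and $i\ge1$ whenever $m\ge1$.

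Let $x=v_{i+1}$, or $x=0$ if $i=n$. The jobs after the first $i$ have value at most $x$. Also, $x\le v_j$ for $j\le i$, and $\theta x\le c_j$ for $j>i$. Hence
$$G_i\;\le\;F(x)\;\le\;rF(\theta x)\;\le\;r\sum_{j\le i}(\theta v_j-c_j)\;=\;rP_i-M_i. \tag{2}$$
If $m=0$, then $i^\star=i=0$. Otherwise $\mathsf{LCR}_{i^\star}\le\mathsf{LCR}_i\le r$. In both cases,
$$M_{i^\star}+G_{i^\star}\le rP_{i^\star}. \tag{3}$$

Now let $L$ be the set of all jobs that min-LCR ever processes. They all have positive value. Let $O_\tau$ be the set that $\mathsf{OFF}$ processes in slot $\tau$. The jobs of $O_\tau\setminus L$ are among those that min-LCR leaves behind in slot $\tau$, so $p(O_\tau\setminus L)\le G_{i^\star}(\tau)$. Since $g$ is nondecreasing, summing over all slots and using (3) gives
$$C_{\mathsf{OFF}}\le v(L)+\sum_\tau p(O_\tau\setminus L)\le\sum_\tau\bigl(M_{i^\star}(\tau)+G_{i^\star}(\tau)\bigr)\le r\sum_\tau P_{i^\star}(\tau).$$
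The last sum is the total profit of min-LCR. $\square$

**Lemma 3.** *Every $r>r^\star$ is feasible.*

*Proof.* Take a $\rho$-competitive online algorithm with $1\le\rho<r$. Fix $x>0$. We may assume that $F(\theta x)<\infty$, since otherwise (1) holds at $x$.

Release $N$ jobs of value $x$ in slot 1 and none later. The algorithm processes some number $k$ of them in slot 1, and its choice does not depend on the deadlines. Give these $k$ jobs deadline $N+1$, and give the others deadline 1. The algorithm's total profit is then $kx-g(k)$.

An offline schedule can process any $j\le N-k$ of the other jobs in slot 1, and then process the $k$ jobs one per slot at no cost. Therefore
$$\frac{kx+jx-g(j)}{\rho}\;\le\;kx-g(k)\;\le\;\frac{kx}{r}+F(\theta x)\qquad(0\le j\le N-k), \tag{4}$$
where the second inequality is $k\theta x-g(k)\le F(\theta x)$.

As $1/\rho>1/r$, the case $j=0$ bounds $k$ independently of $N$. So (4) applies to any given $j$ once $N$ is large, and it yields $jx-g(j)\le\rho F(\theta x)\le rF(\theta x)$. Taking the supremum over $j$ gives (1). $\square$

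**Remark 4.** The replay argument of [8] has to cover an opponent that selects jobs other than the most valuable ones, or more than $m$ jobs. Each case calls for a further comparison of ratios, which is left implicit there. Neither arises above, because the index $i$ in (2) is always a legal choice for min-LCR.

**Remark 5.** The proof of Lemma 2 also shows that, for feasible $r$, the rule "process job $j$ when $(1-1/r)v_j>c_j$" is itself $r$-competitive.

## 4 $g(k)=k^\alpha$ for $\alpha\ge2$

After normalization, the cost is $g(k)=k^\alpha-k$, and $F$ is finite and continuous. By Theorem 1, bounding $r^\star$ only requires testing (1).

### 4.1 Lower Bounds on the Competitive Ratio

**Lemma 6** (first shown in [8]). *For $\alpha\ge2$ we have $r^\star\ge\sqrt2+1$. For $\alpha=2$ we have $r^\star\ge\phi+1$.*

*Proof.* Let $r$ be feasible, and take $x=c_2/\theta>0$. Then $F(\theta x)=c_2$ and $F(x)\ge2x-c_2$, so (1) gives $2/\theta-1\le r$. This says $r^2-2r-1\ge0$, so $r\ge\sqrt2+1$.

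For $\alpha=2$ we have $F(x)\sim x^2/4$ as $x\to\infty$, so (1) gives $r\theta^2\ge1$. This says $r^2-3r+1\ge0$, so $r\ge\phi+1$. $\square$

### 4.2 Upper Bound on the Competitive Ratio

**Lemma 7.** *For every $\alpha\ge2$, the number $\phi+1$ is feasible.*

*Proof.* The marginal cost $c_j=\alpha\int_0^1(j-1+s)^{\alpha-1}\,ds-1$ is convex in $j\ge1$. Hence $c_j+c_{k+1-j}\le c_1+c_k=c_k$ for $1\le j\le k$. Summing over $j$ gives $2g(k)\le kc_k$.

For $c_k<x<c_{k+1}$ we have $F(x)=kx-g(k)$, and so
$$\frac{d}{dx}\,\frac{F(x)}{x^2}=\frac{2g(k)-kx}{x^3}\le0 .$$
Thus $F(x)/x^2$ is nonincreasing on $(0,\infty)$, which gives $F(\theta x)\ge\theta^2F(x)$. For $r=\phi+1=\phi^2$ we have $\theta=1/\phi$ and $r\theta^2=1$, so (1) holds. $\square$

**Corollary 8.** *For $g(k)=k^\alpha$ with $\alpha\ge2$, the competitive ratio of min-LCR lies between $\sqrt2+1$ and $\phi+1$. For $\alpha=2$ it equals $\phi+1$.*
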